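\documentclass[letterpaper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cone}{\mathfrak{c}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\fl}[1]{\mathbf{e}^{#1}}
\newcommand{\Xss}{X^{ss}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title{Symplectic reduction as a global Hilbert quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

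\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$ act properly by holomorphic isometries on a connected complete K\"ahler manifold $X$, with a momentum map $\mu$ which has a zero. We prove that $\mu^{-1}(0)/G$ is the analytic Hilbert quotient of an open subset of $X$ with pluripolar complement. In particular the reduction is connected. The group is arbitrary, $\mu$ need not be proper, and no action of a complexified group is assumed. If $G$ is connected and embeds in its complexification $G^\C$, we show that $X$ is an open subset of a holomorphic $G^\C$-manifold. These results rest on a polar decomposition of the complexified orbits, which can fail without completeness or without a zero of $\mu$.
\end{abstract}

We consider a K\"ahler manifold $(X,\omega)$ on which a Lie group $G$ acts properly and effectively by holomorphic isometries. For $\xi$ in the Lie algebra $\g$ let $\tilde\xi$ be the induced vector field. We fix a momentum map, that is, an equivariant map $\mu:X\to\g^*$ with $\de\mu^\xi=\imath_{\tilde\xi}\omega$, and set $\M=\mu^{-1}(0)$. We use the convention $\dc f=-\de f\circ J$. A \emph{potential} on a $G$-stable open set is a smooth invariant function $\rho$ with $\de\dc\rho=\omega$ and $J\tilde\xi(\rho)=\mu^\xi$ for all $\xi$.

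The reduction $\M/G$ carries the sheaf $\mathcal O_{\M/G}$ of invariant functions on $\M$ which extend holomorphically to a neighborhood in $X$. Heinzner and Stratmann proved the following \cite[Theorems 1 and 2, Corollary 4 and its proof]{HS20}.
\begin{itemize}
\item[(A)] The ringed space $\M/G$ is a normal complex space.
\item[(B)] Near each orbit in $\M$ the map $\M\to\M/G$ extends to an invariant holomorphic map on a $G$-stable open subset of $X$.
\item[(C)] A potential induces a continuous strictly plurisubharmonic function on the corresponding open subset of $\M/G$.
\end{itemize}
These statements concern small neighborhoods of single orbits. In geometric invariant theory, by contrast, the reduction is the quotient of a dense open subset of $X$. Our aim is to prove this for all Lie groups under the assumption
\begin{equation}
X\text{ is connected, its metric is complete, and }\M\neq\emptyset.\tag{$*$}
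\end{equation}

The \emph{complexified orbit} $B(y)$ is the smallest set containing $y$ which is stable under $G$ and under the local flows of the fields $J\tilde\xi$. The set of \emph{semistable} points is
$$\Xss=\{y\in X\mid \overline{B(y)}\cap\M\neq\emptyset\}.$$

\begin{theorem}\label{thm_quotient}
Assume $(*)$.
\begin{enumerate}
\item The set $\Xss$ is open, and for $y\in\Xss$ the set $\overline{B(y)}\cap\M$ is a single $G$-orbit $\Pi(y)$.
\item The map $\Pi:\Xss\to\M/G$ is holomorphic and $(\Pi_*\mathcal O_{\Xss})^G=\mathcal O_{\M/G}$.
\item Each fiber of $\Pi$ contains exactly one complexified orbit which is closed in $\Xss$, namely the one meeting $\M$.
\item Each point of $\M/G$ has a neighborhood $Q$ such that there is a potential on all of $\Pi^{-1}(Q)$.
\end{enumerate}
\end{theorem}

Thus over every Stein open subset of $\M/G$ the fibers of $\Pi$ are the common level sets of the invariant holomorphic functions, and $\Pi$ is the analytic Hilbert quotient in the sense of \cite{HS20}. The definition in \cite{HH99} also asks the quotient map to be locally Stein. We prove this for the extension of $\Pi$ in Theorem~\ref{thm_complexification} and do not claim it for $\Pi$ itself.

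The second result says that almost every point is semistable. Pluripolar always means locally pluripolar.

\begin{theorem}\label{thm_dense}
Assume $(*)$. Then $X\setminus\Xss$ is pluripolar. Consequently $\Xss$ is dense and connected, and $\M/G$ is connected.
\end{theorem}

If $G$ is compact and $G^\C$ acts on $X$, then Theorem~\ref{thm_quotient} holds without completeness. This is the K\"ahlerian form of the Kempf--Ness theorem \cite{KN79,Kir84,HL94,Sja95}; see \cite{HH96} for the size of the semistable set in that situation. For proper actions of non-compact groups, the global results known to us start from a domain in a holomorphic $G^\C$-manifold which meets the orbits in connected sets and has a global potential with exhaustion properties. See \cite{Hei98} and, for free actions, \cite{Kuk26}. None of this is assumed here. For example, every bounded domain of holomorphy has a complete invariant K\"ahler--Einstein metric \cite{MY83}, and the action on the canonical bundle provides a momentum map. So the theorems apply to any closed group of automorphisms for which this map has a zero.

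The classical proofs depend on the decomposition $G^\C=G\exp(i\g)$, which fails already for $SL_2(\R)$. Our main tool is that it nevertheless holds for the part of $G^\C$ which acts on $X$. Write $\fl{i\xi}y$ for the time one flow of $J\tilde\xi$ starting at $y$, and $\Omega_y\subset\g$ for the set of those $\xi$ for which it exists.

\begin{theorem}\label{thm_polar}
Assume $(*)$. Then $B(y)=\{g\,\fl{i\xi}y\mid g\in G,\ \xi\in\Omega_y\}$ for every $y\in X$.
\end{theorem}

This allows us to complexify the action. Let $G^\C$ denote the universal complexification of $G$.

\begin{theorem}\label{thm_complexification}
Assume $(*)$, and let $G$ be connected with $G\to G^\C$ injective.
\begin{enumerate}
\item The manifold $X$ is a $G$-stable open subset of a Hausdorff complex manifold $X^\C=G^\C\cdot X$ with a holomorphic $G^\C$-action. For each $y\in X$ the map $(g,\xi)\mapsto g\exp(i\xi)$ is a bijection from $G\times\Omega_y$ onto $\{a\in G^\C\mid a\cdot y\in X\}$.
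\item Every $x\in\M$ has a Stein neighborhood $G^\C\times^{K^\C}S^\C$ in $X^\C$, where $K=G_x$ and $S^\C$ is open in a $K^\C$-representation. The map $\Pi$ extends to a $G^\C$-invariant locally Stein map $G^\C\cdot\Xss\to\M/G$.
\end{enumerate}
\end{theorem}

Actions of compact groups on Stein spaces were complexified in \cite{Hei91}. For special classes of non-compact groups, containing the abelian ones, possibly non-Hausdorff complexifications are constructed in \cite{HI97}, and the Hausdorff property is obtained under further conditions on $X$ in \cite{Ian03,IST04}. Ganguly \cite{Gan26} derives it for proper $\R^p$-actions on Stein manifolds from the momentum map of a complete K\"ahler--Einstein metric. Lemma~\ref{lem_limit} below uses completeness in the same spirit.

We note two consequences. The first is a Hilbert--Mumford criterion, known from \cite{Mun00} when $G$ is compact and $G^\C$ acts. The second was known for compact groups (see \cite{HH99}) and for the local slice models of \cite{HS20}.

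\begin{corollary}\label{cor_HM}
Assume $(*)$. Then $B(y)$ contains a point of $\M$ with finite isotropy group if and only if for every $\xi\neq0$ there is a $t\geq0$ with $t\xi\in\Omega_y$ and $\mu^\xi(\fl{it\xi}y)>0$.
\end{corollary}

\begin{corollary}\label{cor_Stein}
Let $X$ be connected, not necessarily complete, with a potential which is bounded below and proper on $X/G$. Then the analytic Hilbert quotient $X/\!/G$ exists, is a Stein space, and is biholomorphic to $\M/G$.
\end{corollary}

Section~\ref{sect_flows} studies the flows $\fl{i\xi}$, and Section~\ref{sect_polar} proves Theorem~\ref{thm_polar} by a continuity method. Theorems~\ref{thm_quotient}, \ref{thm_dense} and \ref{thm_complexification} are proved in Sections~\ref{sect_quotient}, \ref{sect_dense} and \ref{sect_complexification}. Section~\ref{sect_examples} contains examples where $(*)$ is violated.

\section{Imaginary flows}\label{sect_flows}

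In this section $X$ is connected and complete. We use neither properness nor $\M\neq\emptyset$, only that $\tilde\xi\neq0$ for $\xi\neq0$. Hence the results also apply to the $\R$-action generated by a non-zero element of $\g$. We fix a Euclidean norm on $\g$.

\subsection{The Kempf--Ness function}

The definition of a momentum map gives
\begin{equation}\label{eq_mu}
\tilde\xi(\mu^\eta)=-\mu^{[\xi,\eta]},\qquad J\tilde\xi(\mu^\eta)=\langle\tilde\xi,\tilde\eta\rangle .
\end{equation}
The set $\{(y,\xi)\mid\xi\in\Omega_y\}$ is open and each $\Omega_y$ is star-shaped. We define
$$\psi(y,\xi)=\int_0^1\mu^\xi(\fl{it\xi}y)\,\de t,\qquad \phi(y)=\inf_{\xi\in\Omega_y}\psi(y,\xi)\in[-\infty,0].$$
The function $\phi$ is upper semicontinuous. The derivative of $t\mapsto\psi(y,t\xi)$ is $\mu^\xi(\fl{it\xi}y)$, and by \eqref{eq_mu} its second derivative is $\Vert\tilde\xi(\fl{it\xi}y)\Vert^2$. So this function is convex, and
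\begin{equation}\label{eq_lower}
\psi(y,\xi)\geq\mu^\xi(y).
\end{equation}

\begin{lemma}\label{lem_limit}
Let $y_n\to y$ and $\xi_n\to\xi$ with $\xi_n\in\Omega_{y_n}$. If $\mu^{\xi_n}(\fl{i\xi_n}y_n)$ is bounded above, then $\xi\in\Omega_y$.
\end{lemma}
\begin{proof}
By \eqref{eq_mu} and the Cauchy--Schwarz inequality, the squared length of the curve $\fl{it\xi_n}y_n$, $0\leq t\leq1$, is at most $\mu^{\xi_n}(\fl{i\xi_n}y_n)-\mu^{\xi_n}(y_n)$. By completeness all these curves lie in one compact set. This set contains $\fl{it\xi}y$ for every $t\in[0,1]$ for which that point is defined. So the flow line exists up to $t=1$.
\end{proof}

\begin{definition}
An element $\beta\in\g$ is \emph{descending} at $y$ if $\mu^\beta(\fl{it\beta}y)\leq0$ for all $t\geq0$ with $t\beta\in\Omega_y$.
\end{definition}

In this case $t\beta\in\Omega_y$ for all $t\geq0$, by Lemma~\ref{lem_limit}. The condition that $\beta$ is not descending at $y$ is open in $(y,\beta)$.

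\begin{lemma}\label{lem_growth}
Let $\xi_n\in\Omega_y$ with $|\xi_n|\to\infty$ and $\beta_n=\xi_n/|\xi_n|\to\beta$. If $\beta$ is not descending at $y$, then $\psi(y,\xi_n)\geq\delta|\xi_n|$ for some $\delta>0$ and all large $n$.
\end{lemma}
\begin{proof}
Choose $t\geq0$ and $\delta>0$ with $\mu^\beta(\fl{it\beta}y)>2\delta$. For large $n$ the same inequality holds for $\beta_n$, and convexity gives $\psi(y,\xi_n)\geq\psi(y,t\beta_n)+2\delta(|\xi_n|-t)$.
\end{proof}

The function $\psi(y,\cdot)$ may stay bounded at the boundary of $\Omega_y$. Still, minima cannot escape to this boundary.

\begin{lemma}\label{lem_attained}
Let $y_0,\dots,y_m\in X$ and $\varepsilon\geq0$, and let $f$ be a smooth function on $\R^{m+1}$ with positive partial derivatives. Consider
$$F(\xi)=f\big(\psi(y_0,\xi),\dots,\psi(y_m,\xi)\big)+\varepsilon|\xi|^2,\qquad\xi\in\textstyle\bigcap_j\Omega_{y_j}.$$
If $F(\xi_n)\to\inf F$ for a bounded sequence $\xi_n$ along which all $\psi(y_j,\xi_n)$ are bounded, then $F$ attains its infimum.
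\end{lemma}
\begin{proof}
Replace $\xi_n$ by a minimum point of $F$ on the segment from $0$ to $\xi_n$. By convexity and \eqref{eq_lower} the hypotheses are preserved. Now the derivative of $F(t\xi_n)$ at $t=1$ is not positive, so
$$\sum_j\partial_jf\cdot\mu^{\xi_n}(\fl{i\xi_n}y_j)\leq0 .$$
The coefficients $\partial_jf$ lie between two positive constants, and the terms $\mu^{\xi_n}(\fl{i\xi_n}y_j)\geq\mu^{\xi_n}(y_j)$ are bounded below. Hence these terms are bounded above. By Lemma~\ref{lem_limit} any accumulation point of $\xi_n$ lies in all $\Omega_{y_j}$, and it is a minimum point.
\end{proof}

\subsection{Deformation of flow lines}

Let $G$ act on $\hat X=X\times\R$ through the first factor. For $\zeta=\xi+i\eta\in\g^\C$ set
$$\tilde\zeta=\tilde\xi+J\tilde\eta,\qquad\hat\zeta=\tilde\zeta+\mu^\eta\frac{\partial}{\partial r}.$$
By \eqref{eq_mu} we have $[\hat\zeta_1,\hat\zeta_2]=-\widehat{[\zeta_1,\zeta_2]}$. We denote the time one flows of both $\tilde\zeta$ and $\hat\zeta$ by $\fl\zeta$. Then
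$$\fl{i\xi}(y,r)=\big(\fl{i\xi}y,\ r+\psi(y,\xi)\big),\qquad g\,\fl\zeta=\fl{\Ad(g)\zeta}g .$$

Let $H$ be the simply connected complex Lie group with Lie algebra $\g^\C$. Let $a\mapsto\bar a$ be its conjugation and $H_\R$ the identity component of the fixed point group. The universal cover $\tilde G$ of the identity component $G^0$ is a covering of $H_\R$. We use the same letter for an element of $\tilde G$ and its images in $G$ and $H$.

We say that a curve $p_s$ in $\hat X$ \emph{follows} a curve $a_s$ in $H$ if $\dot p_s=\hat\zeta_s(p_s)$, where $\zeta_s=\dot a_sa_s^{-1}$. Such a curve is determined by $a_s$ and one of its points. The fields $\hat\zeta$, added to the corresponding right invariant fields of $H$, span a foliation of $H\times\hat X$. The curve $p_s$ follows $a_s$ exactly if $(a_s,p_s)$ runs in a leaf (see \cite{Pal57}). Since $\tilde G$ and the flows preserve the leaves, we obtain for smooth curves $g_s\in\tilde G$ and $\zeta_j(s)\in\g^\C$ that
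\begin{equation}\label{eq_follow}
g_s\,\fl{\zeta_1(s)}\cdots\fl{\zeta_k(s)}p\quad\text{follows}\quad g_s\exp\zeta_1(s)\cdots\exp\zeta_k(s)
\end{equation}
wherever it is defined.

\begin{lemma}\label{lem_deform}
Let $(g_s,\xi_s)$ be a smooth curve in $\tilde G\times\g$, defined on an interval containing $0$. Let $p_s$ follow $g_s\exp(i\xi_s)$ on this interval, with $p_0=g_0\fl{i\xi_0}(y,r)$. Then $\xi_s\in\Omega_y$ and $p_s=g_s\fl{i\xi_s}(y,r)$ for all $s$.
\end{lemma}
\begin{proof}
The set of those $s$ for which the assertion holds is open by \eqref{eq_follow}. If a sequence $s_n$ in this set converges to $s$, then $\fl{i\xi_{s_n}}(y,r)=g_{s_n}^{-1}p_{s_n}$ converges. So the set is closed by Lemma~\ref{lem_limit}.
\end{proof}

Let $\g'$ be the open set of those $\xi\in\g$ for which $\ad\xi$ has no eigenvalue in $\pi\Z\setminus\{0\}$. The imaginary part of the right logarithmic derivative of $\xi\mapsto\exp(i\xi)$ is $\sin(\ad\xi)/\ad\xi$. Therefore
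$$\kappa:P=\tilde G\times\g'\to H,\qquad\kappa(g,\xi)=g\exp(i\xi),$$
is a local diffeomorphism. Eigenvalue conditions of this type are familiar from \cite{AG90}. Here they are forced by completeness.

\begin{lemma}\label{lem_regular}
For every $y\in X$ we have $\Omega_y\subset\g'$.
\end{lemma}
\begin{proof}
Suppose $\xi\in\Omega_y$ and $[\xi,\eta]=\lambda\eta$ with $\eta\in\g$ and $\lambda\in\pi\Z\setminus\{0\}$. Put $\varepsilon=e^{i\lambda}=\pm1$ and $\xi_s=\Ad(\exp s\eta)\xi=\xi-s\lambda\eta$. Then
$$\exp(i\xi_s)=\exp(s\eta)\exp(i\xi)\exp(-s\eta)=\exp\big((1-\varepsilon)s\eta\big)\exp(i\xi).$$
So $g_s\exp(i\xi_s)$ is constant for $g_s=\exp((\varepsilon-1)s\eta)$. Apply Lemma~\ref{lem_deform} to the constant curve $p_s=\fl{i\xi}(y,0)$. It gives $\xi_s\in\Omega_y$ and $\psi(y,\xi_s)=\psi(y,\xi)$ for all $s\in\R$. By \eqref{eq_lower},
$$\mu^\xi(y)-s\lambda\mu^\eta(y)\leq\psi(y,\xi)\quad\text{for all }s\in\R,$$
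so $\mu^\eta(y)=0$. The same holds for all points near $y$. Thus the holomorphic field $\tilde\eta$ vanishes on an open set, and $\eta=0$.
\end{proof}

\subsection{Minimum principle}

We give $P$ the complex structure for which $\kappa$ is holomorphic, and write $\zeta_P$ for the lift of the right invariant field defined by $\zeta\in\g^\C$. Let $\rho_0$ be a function with $\de\dc\rho_0=\omega$ on an open set $D\subset X$; no invariance is required. Set
$$\Psi(y,\xi)=\rho_0(y)+\psi(y,\xi),\qquad q(y,g,\xi)=g\,\fl{i\xi}y\qquad(y\in D,\ \xi\in\Omega_y).$$
By Lemma~\ref{lem_regular} we may regard functions of $(y,\xi)$, such as $\Psi$, as $\tilde G$-invariant functions on open subsets of $D\times P$. Plurisubharmonicity is meant in this sense.

\begin{lemma}\label{lem_Psi}
The map $q$ is holomorphic and $\de\dc\Psi=q^*\omega$.
\end{lemma}
\begin{proof}
By \eqref{eq_follow} the map $(q,\Psi)$ to $\hat X$ sends $\zeta_P$ to $\hat\zeta$. Since $q$ is holomorphic in $y$, it is holomorphic. For $\eta\in\g$ we get $\eta_P(\Psi)=0$ and $J\eta_P(\Psi)=q^*\mu^\eta$. Cartan's formula then gives $\imath_{\eta_P}\de\dc\Psi=\imath_{\eta_P}q^*\omega$. So the kernel of the $(1,1)$-form $\de\dc\Psi-q^*\omega$ contains all directions tangent to $P$. Finally, integration of $\mathcal L_{J\tilde\xi}\,\omega=\de\dc\mu^\xi$ yields
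\begin{equation}\label{eq_pullback}
(\fl{i\xi})^*\omega=\omega+\de\dc\psi(\cdot,\xi).
\end{equation}
Hence the form also vanishes on the slices where $(g,\xi)$ is fixed.
\end{proof}

The next lemma is the computation behind the minimum principles of \cite{Kis78,Loe85,Hei98}, supplemented by an estimate for the position of the minimum.

\begin{lemma}\label{lem_minimum}
Let $F$ be smooth on an open subset of $\{(y,\xi)\mid y\in D,\ \xi\in\Omega_y\}$. Assume that $F-\Psi$ is plurisubharmonic and that $F$ is strictly plurisubharmonic in the directions of $P$. Assume further that for each $y\in D$ the function $F(y,\cdot)$ has a critical point, that every critical point $\xi$ is an absolute minimum, and that the orbit $z(y)=G\cdot\fl{i\xi}y$ is the same for all of them.

Then $\Phi(y)=\min F(y,\cdot)$ is smooth and plurisubharmonic. For every invariant $1$-Lipschitz function $f$ on $X$, the function $u=f\circ z$ is locally Lipschitz and satisfies $\de u\wedge\dc u\leq\de\dc\Phi$ almost everywhere.
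\end{lemma}
\begin{proof}
Let $\sigma=\de\dc F\geq q^*\omega$. The set $Z\subset D\times P$ of fiberwise critical points is defined by the functions $J\eta_P(F)$, $\eta\in\g$, whose differentials are $\imath_{\eta_P}\sigma$. Since $\sigma$ is positive on the fibers, $Z$ is a submanifold of codimension $\dim G$ and $Z\to D$ is a submersion. The $\sigma$-orthogonal space $E$ of a fiber is a complex complement to it. Both $E$ and the vectors $\eta_P$ are tangent to $Z$. By dimension they span $TZ$, and the $\eta_P$ lie in the kernel of $\sigma|_{TZ}$.

Let $s$ be a local section of $Z\to D$, so that $\Phi=F\circ s$ and $u=f\circ q\circ s$. For a tangent vector $v$ of $D$ the difference $s_*Jv-Js_*v$ is vertical and hence annihilated by $\de F$. It follows that $\dc\Phi=s^*\dc F$ and $\de\dc\Phi=s^*\sigma$. Write $s_*v=v^E+\eta_P$, where $v\mapsto v^E\in E$ is complex linear. Then
$$\de\dc\Phi(v,Jv)=\sigma(v^E,Jv^E)\geq\Vert q_*v^E\Vert^2 .$$
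Since $f$ is invariant, $|\de u(v)|\leq\Vert q_*v^E\Vert$ wherever $u$ is differentiable. Applying this to all vectors $e^{i\theta}v$ gives $\de u(v)^2+\de u(Jv)^2\leq\Vert q_*v^E\Vert^2$, which is the asserted inequality.
\end{proof}

\begin{lemma}\label{lem_sign}
If $\beta$ is descending at every point of a non-empty open set, then $\mu^\beta\leq0$ on $X$.
\end{lemma}
\begin{proof}
Suppose $\mu^\beta(y_1)=c>0$. Consider the $\R$-action generated by $\beta$ with momentum map $\mu^\beta-c$, and let $\Omega_y\subset\R$, $\Psi$ and $\phi$ refer to this action. Here $P=\C$. The function $F_k(y,t)=\Psi(y,t)+t^2/k$ is strictly convex on the interval $\Omega_y$. It attains its minimum by \eqref{eq_lower} and Lemma~\ref{lem_attained}. By Lemma~\ref{lem_minimum} these minima are plurisubharmonic in $y$, and they decrease to $\rho_0+\phi$ as $k\to\infty$.

So on each coordinate ball $\rho_0+\phi$ is plurisubharmonic or identically $-\infty$. On the given open set $\phi=-\infty$. As $X$ is connected, $\phi=-\infty$ everywhere. But $\phi(y_1)=0$ by \eqref{eq_lower}.
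\end{proof}

\section{Polar decomposition}\label{sect_polar}

From here to the end of Section~\ref{sect_complexification} we assume $(*)$. We show that the composition of two imaginary flows is again one, up to an element of $G$.

\subsection{Composition of two flows}

The only possible obstruction lies in the closed convex $\Ad(G)$-stable cone
$$\cone=\{\beta\in\g\mid\mu^\beta\leq0\text{ on }X\}.$$
It contains no line, because the action is effective.

\begin{lemma}\label{lem_cone}
There are an ideal $\mathfrak n\supset\cone$ of $\g$ and a linear form $\ell$ on $\mathfrak n$ which vanishes on $[\g,\mathfrak n]$ and is positive on $\cone\setminus\{0\}$. If $\cone\neq0$, then $\cone$ contains a non-zero central element of $\g$ which generates a relatively compact subgroup of $G$.
\end{lemma}
\begin{proof}
Let $x\in\M$. For $\beta\in\cone$ the function $\mu^\beta$ is maximal at $x$, so $\tilde\beta(x)=0$. Hence $\cone$ lies in the Lie algebra $\mathfrak n$ of the compact normal subgroup $N=\bigcap_g gG_xg^{-1}$. The identity component of the automorphism group of the compact group $N^0$ consists of inner automorphisms. Therefore $G^0$ acts on $\mathfrak n$ through $\Ad(N^0)$. Choose a linear form which is positive on $\cone\setminus\{0\}$ and let $\ell$ be its average over $N^0$. The average of a non-zero element of $\cone$ is central, and it is non-zero since $\ell$ is positive on it.
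\end{proof}

\begin{proposition}\label{prop_composition}
Let $\alpha,\eta\in\g$ be such that the open set $D\subset X$ on which $\fl{i\eta}\fl{i\alpha}$ is defined is not empty. Then the curve $a_s=\exp(is\eta)\exp(i\alpha)$, $0\leq s\leq1$, has a lift $(g_s,\xi_s)$ to $P$ starting at $(1,\alpha)$. For all $y\in D$ we have $\xi_s\in\Omega_y$ and
\begin{equation}\label{eq_composition}
\fl{is\eta}\fl{i\alpha}(y,r)=g_s\,\fl{i\xi_s}(y,r).
\end{equation}
\end{proposition}

The point of the proof is that $\xi_s$ does not depend on $y$. A divergence of $\xi_s$ is therefore seen on an open set, where Lemma~\ref{lem_sign} applies.

\begin{proof}
We have $\alpha\in\g'$ by Lemma~\ref{lem_regular}. So the lift exists for small $s$, and by Lemma~\ref{lem_deform} equation \eqref{eq_composition} holds as long as it exists. Suppose that its maximal interval of definition is $[0,b)$ with $b\leq1$, and let $s_n\to b$.

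We claim that $\xi_n=\xi_{s_n}$ is bounded. Otherwise we may assume $|\xi_n|\to\infty$ and $\xi_n/|\xi_n|\to\beta$. By \eqref{eq_composition},
$$\psi(y,\xi_n)=\psi(y,\alpha)+\psi(\fl{i\alpha}y,s_n\eta)$$
is bounded, locally uniformly for $y\in D$. By Lemma~\ref{lem_growth} the vector $\beta$ is descending at every point of $D$, and Lemma~\ref{lem_sign} gives $\beta\in\cone$.

Now we run through the flow lines backwards. Put $h_s=\fl{is\eta}\fl{i\alpha}$ and
$$\xi_n'=-\Ad(g_{s_n})\xi_n=-\Ad(a_{s_n})\xi_n .$$
Then $\xi_n'/|\xi_n|$ converges to the non-zero vector $\beta'=-\Ad(a_b)\beta\in\g$. Let $z=h_b(y)$ with $y\in D$. For large $n$ we have $z=h_{s_n}(y_n)$ with $y_n\in D$ and $y_n\to y$. Equation \eqref{eq_composition} gives
$$\big(z,\psi(y_n,\xi_n)\big)=\fl{-i\xi_n'}(g_{s_n}y_n,0).$$
So $\xi_n'\in\Omega_z$, and $\psi(z,\xi_n')=-\psi(y_n,\xi_n)$ is bounded. As before, $\beta'$ is descending on the open set $h_b(D)$, and $\beta'\in\cone$. The complex linear extension of $\ell$ to $\mathfrak n^\C$ is $\Ad(H)$-invariant. Hence $0<\ell(\beta')=-\ell(\beta)<0$. This contradiction proves the claim.

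So we may assume $\xi_n\to\xi$. For $y\in D$ the numbers
$$\mu^{\xi_n}(\fl{i\xi_n}y)=\mu^{\Ad(a_{s_n})\xi_n}\big(h_{s_n}(y)\big)$$
are bounded. Lemmas~\ref{lem_limit} and \ref{lem_regular} give $\xi\in\Omega_y\subset\g'$. The images $a_{s_n}\exp(-i\xi_n)$ of $g_{s_n}$ converge in the closed subgroup $H_\R$. Thus the lift of $a_s$ under the local diffeomorphism $H_\R\times\g'\to H$ has an accumulation point over $a_b$, and therefore extends to $s=b$. The same is then true for the lift to the covering $P$. This contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_polar}]
For $p=(y,r)\in\hat X$ set $\hat B(p)=\{g\,\fl{i\xi}p\mid g\in G,\ \xi\in\Omega_y\}$. This set is $G$-stable. By Proposition~\ref{prop_composition} and the rule $\fl{i\eta}g=g\,\fl{i\Ad(g^{-1})\eta}$ it is also stable under all flows $\fl{i\eta}$. So its projection to $X$ is $B(y)$.
\end{proof}

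The proof shows that the sets $\hat B(p)$ form a partition of $\hat X$. They are permuted by the translations of $\R$, and $\phi(y)$ is the infimum of $r$ on $\hat B(y,0)$. Hence $\phi$ is $G$-invariant and
\begin{equation}\label{eq_cocycle}
\phi(y)=\psi(y,\xi)+\phi(\fl{i\xi}y)\qquad(\xi\in\Omega_y).
\end{equation}

\subsection{Commuting flows and stable points}

We will use that $\exp$ maps the center of $\g^\C$ isomorphically onto a closed subgroup of $H$. This holds because connected normal Lie subgroups of a simply connected Lie group are closed and simply connected \cite{Hoc65}.

\begin{lemma}\label{lem_commuting}\mbox{}
\begin{enumerate}
\item If $\xi,\xi'\in\Omega_y$ commute, then $\xi'-\xi\in\Omega_z$ for $z=\fl{i\xi}y$, and $\Omega_y$ contains the segment from $\xi$ to $\xi'$.
\item If $\xi,\xi'\in\g'$ and $H_\R\exp(i\xi)=H_\R\exp(i\xi')$, then $\xi$ and $\xi'$ commute and $\exp(2i(\xi'-\xi))=1$.
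\item If $\eta\in\g$ and $\exp(2i\eta)=1$, then $\ad\eta$ is diagonalizable with eigenvalues in $\pi\Z$. If moreover $\eta\in\g'$, then $\eta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\alpha$ and $\eta$ in Proposition~\ref{prop_composition} commute, then $(g_s,\xi_s)=(1,\alpha+s\eta)$. Indeed, the set of $s$ where this holds is closed, and it is open since $\kappa$ is locally injective. Apply this first at $z$ with $\alpha=-\xi$ and $\eta=\xi'$, and then at $y$ with $\alpha=\xi$ and $\eta=\xi'-\xi$.

(2) For $a\in H_\R\exp(i\xi)$ we have $\bar a^{-1}a=\exp(2i\xi)$. So $\exp(2i\xi)=\exp(2i\xi')$, and this element fixes $\xi'$. Hence
$$0=(e^{2i\ad\xi}-1)\xi'=\frac{e^{2i\ad\xi}-1}{\ad\xi}\,[\xi,\xi'].$$
The operator on the right is invertible since $\xi\in\g'$.

(3) The first assertion follows from $e^{2i\ad\eta}=1$. If $\eta\in\g'$, then $\eta$ is central and hence zero.
\end{proof}

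\begin{proof}[Proof of Corollary~\ref{cor_HM}]
Call $y$ \emph{stable} if no non-zero vector is descending at $y$. This condition is $G$-invariant. We show that it passes from $y$ to $z=\fl{i\alpha}y$.

Let $\beta$ be descending at $z$. For $t\geq0$ Proposition~\ref{prop_composition} gives $\exp(it\beta)\exp(i\alpha)=g_t\exp(i\xi_t)$ with $\psi(y,\xi_t)\leq\psi(y,\alpha)$. By Lemma~\ref{lem_growth} the $\xi_t$ are bounded. So
$$\exp(2it\beta)=\exp(-i\alpha)\exp(2i\xi_t)\exp(-i\alpha)$$
stays in a compact set for $t\geq0$, and by conjugation also for $t\leq0$. Thus $\ad\beta$ is diagonalizable with real eigenvalues. They vanish, because $t\beta\in\g'$ for all $t\geq0$. So $\beta$ is central, and boundedness of $\exp(2it\beta)$ forces $\beta=0$.

Stability is therefore a property of $B(y)$. By \eqref{eq_mu} the descending vectors at a point $x\in\M$ are those of the isotropy algebra, so $x$ is stable if and only if $G_x$ is finite. It remains to see that $B(y)$ meets $\M$ if $y$ is stable. By Lemmas~\ref{lem_growth} and \ref{lem_attained} the function $\psi(y,\cdot)$ has a minimum point $\xi$. For $x=\fl{i\xi}y$ equation \eqref{eq_cocycle} gives $\psi(x,\cdot)\geq0$, and hence $\mu(x)=0$.
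\end{proof}

\section{Quotient of the semistable set}\label{sect_quotient}

Every orbit in $\M$ is the minimum locus of a suitable local potential. Together with the polar decomposition, this confines minimizing sequences to small neighborhoods of the orbit.

\subsection{Normalized potential}

The following lemma is a normalized form of \cite[Theorem 3]{HS20}. We give a direct construction, since its notation is needed later.

\begin{lemma}\label{lem_potential}
Every $x\in\M$ has arbitrarily small $G$-stable open neighborhoods $U$ carrying a potential $\rho\geq0$ with $\rho(x)=0$ and the following properties. For small $c>0$ the sets $U_c=\{\rho<c\}$ have closure in $U$ and are relatively compact modulo $G$. They form a basis of the $G$-stable neighborhoods of $x$.
\end{lemma}
\begin{proof}
Let $K=G_x$ and let $\g=\mathfrak k\oplus\m$ be a $K$-stable decomposition. The orbit $G\cdot x$ is isotropic, so $\zeta\mapsto\tilde\zeta(x)$ is injective on $\m^\C$. Let $V\subset T_xX$ be the orthogonal complement of its image. By linearizing the $K$-action at $x$ we identify a small ball $S\subset V$ with a $K$-stable complex submanifold through $x$ which is tangent to $V$.

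Choose a $K$-invariant function $\rho_S$ with $\de\dc\rho_S=\omega|_S$. After subtracting the pluriharmonic terms of degree at most two, its Taylor series starts with a positive definite form. For $\nu\in\mathfrak k$ the function $J\tilde\nu(\rho_S)-\mu^\nu$ is constant on $S$ and vanishes at $x$. So the fields $\hat\nu$, $\nu\in\mathfrak k^\C$, are tangent to the graph of $\rho_S$.

The map $\m^\C\times S\to X$, $(\zeta,s)\mapsto\fl\zeta s$, is biholomorphic near $(0,x)$. Hence the points $\fl\zeta(s,\rho_S(s))$ form the graph of a $K$-invariant function $\rho$ near $x$. For $\zeta'\in\g^\C$ and small $t$ we can write
$$\exp(t\zeta')\exp\zeta=\exp\zeta_t\exp\nu_t,\qquad\zeta_t\in\m^\C,\ \nu_t\in\mathfrak k^\C .$$
By \eqref{eq_follow} the same identity holds for the flows. So every field $\hat\zeta'$ is tangent to the graph of $\rho$, which means $\tilde\xi(\rho)=0$ and $J\tilde\xi(\rho)=\mu^\xi$ for $\xi\in\g$. Consequently all $\tilde\zeta$ lie in the kernel of the closed form $\de\dc\rho-\omega$, and their flows preserve it. This form vanishes along $S$ and hence near $x$.

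After shrinking $S$ and for small $\xi\in\m$, the points $\fl{i\xi}s$ form a $K$-stable transversal $\Sigma$ to $G\cdot x$. By the slice theorem for proper actions we may assume that $U=G\cdot\Sigma$ is open and isomorphic to $G\times^K\Sigma$. The invariant extension of $\rho|_\Sigma$ agrees with $\rho$ near $\Sigma$ and is therefore a potential on $U$. Since $\mu(x)=0$ and $\de\mu$ vanishes on $V$, we have
$$\rho(\fl{i\xi}s)=\rho_S(s)+\psi(s,\xi)=\rho_S(s)+\tfrac12\Vert\tilde\xi(x)\Vert^2+O\big((|s|+|\xi|)^3\big).$$
So $\rho|_\Sigma$ has a non-degenerate minimum at $x$. This gives the assertions once $\Sigma$ is small.
\end{proof}

Taking $s=x$ in this argument shows that all fields $\tilde\zeta$ are tangent to the closed submanifold $A\subset B(x)$ of $U$ formed by the $G$-orbits of the points $\fl{i\xi}x$ of $\Sigma$. Below, $c$ is always as small as the lemma requires.

\subsection{Minimizing sequences}

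A sequence $z_n$ is called \emph{minimizing} for $y$ if there are $r_n\to\phi(y)$ with $(z_n,r_n)\in\hat B(y,0)$. This depends only on $B(y)$ and on the orbits $G\cdot z_n$.

\begin{lemma}\label{lem_accumulation}
If $\phi(y)>-\infty$, then every accumulation point $z$ of a minimizing sequence lies in $\M$.
\end{lemma}
\begin{proof}
The point $(z,\phi(y))$ lies in the closure of $\hat B(y,0)$. This closure is stable under the flows, and $r\geq\phi(y)$ on it. So $\psi(z,\cdot)\geq0$, and $\mu(z)=0$.
\end{proof}

\begin{lemma}\label{lem_trap}
Let $x$, $\rho$ and $U_c$ be as in Lemma~\ref{lem_potential}, and let $y\in U_c$.
\begin{enumerate}
\item If $\xi\in\Omega_y$ and $\rho(y)+\psi(y,\xi)<c$, then $\fl{it\xi}y\in U_c$ for $0\leq t\leq1$, and $\rho(\fl{i\xi}y)=\rho(y)+\psi(y,\xi)$.
\item Every minimizing sequence $z_n$ for $y$ lies eventually in $U_c$, and $\rho(z_n)\to\rho(y)+\phi(y)$. In particular $\phi(y)>-\infty$ and $y\in\Xss$.
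\end{enumerate}
\end{lemma}
\begin{proof}
The convex function $\rho(y)+\psi(y,t\xi)$ is less than $c$ on $[0,1]$. It equals $\rho(\fl{it\xi}y)$ as long as the flow line stays in $U$. So the flow line cannot reach $\partial U_c$, which proves (1).

In (2) we have $z_n=g_n\fl{i\xi_n}y$ with $\psi(y,\xi_n)\to\phi(y)\leq0$, so (1) applies for large $n$. Since $U_c$ is relatively compact modulo $G$, Lemma~\ref{lem_accumulation} gives $y\in\Xss$.
\end{proof}

\subsection{The quotient map}

\begin{proof}[Proof of Theorem~\ref{thm_quotient}]
(1) Let $x\in\overline{B(y)}\cap\M$. Then $B(y)$ meets each of the sets $U_c$ attached to $x$. By Lemma~\ref{lem_trap} and \eqref{eq_cocycle},
\begin{equation}\label{eq_convergence}
\phi(y)>-\infty,\quad\text{and all minimizing sequences tend to }G\cdot x\text{ in }X/G .
\end{equation}
As $X/G$ is Hausdorff, the orbit $G\cdot x$ is unique. By Theorem~\ref{thm_polar} some $\fl{i\xi}$ maps $y$, and hence a neighborhood of $y$, into $U_c\subset\Xss$. So $\Xss$ is open.

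We record two consequences. Lemma~\ref{lem_trap} gives
\begin{equation}\label{eq_rhophi}
\rho+\phi=\rho\circ\Pi\quad\text{on }U_c .
\end{equation}
If $y$ and $\fl{i\xi}y$ both lie in $U_c$, then \eqref{eq_cocycle} and \eqref{eq_rhophi} show $\rho(y)+\psi(y,\xi)=\rho(\fl{i\xi}y)<c$. Therefore
\begin{equation}\label{eq_convex}
y,\ \fl{i\xi}y\in U_c\quad\Longrightarrow\quad\fl{it\xi}y\in U_c\ \text{ for }0\leq t\leq1 .
\end{equation}

(2) Choose $U$ so small that the invariant holomorphic map $\Pi'$ provided by (B) is defined on it. An invariant holomorphic map is constant along the flow lines of the fields $J\tilde\xi$ within its domain. For $y\in U_c$ and a minimizing sequence $z_n$, Lemma~\ref{lem_trap} therefore gives $\Pi'(y)=\Pi'(z_n)$ for large $n$. In the limit $\Pi'(y)=\Pi(y)$. So $\Pi$ is holomorphic on the sets $U_c$, and on all of $\Xss$ because $\Pi\circ\fl{i\xi}=\Pi$.

Let $f$ be an invariant holomorphic function on $\Pi^{-1}(Q)$, with $Q$ open. Its restriction to $\M$ defines a section $\bar f\in\mathcal O_{\M/G}(Q)$. Since $f$ is continuous and constant on complexified orbits, $f=\bar f\circ\Pi$.

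(3) If $B(y)$ is closed in $\Xss$, it contains the orbit $\Pi(y)$. Conversely let $x\in\M$. By Theorem~\ref{thm_polar} and \eqref{eq_convex} we have $B(x)\cap U_c=A\cap U_c$, and this set is closed in $U_c$. If $y\in\overline{B(x)}\cap\Xss$, then $\Pi(y)=G\cdot x$ by continuity. So some $\fl{i\xi}y$ lies in $\overline{B(x)}\cap U_c\subset B(x)$, and $y\in B(x)$.

(4) Let $Q=(U_c\cap\M)/G$ and consider the invariant function $\hat\rho=\rho\circ\Pi-\phi$ on $\Pi^{-1}(Q)$. Each point of this set has a neighborhood which some $\fl{i\xi}$ maps into $U_c$. There $\hat\rho=\rho\circ\fl{i\xi}-\psi(\cdot,\xi)$ by \eqref{eq_cocycle} and \eqref{eq_rhophi}. So $\hat\rho$ is smooth, and $\de\dc\hat\rho=\omega$ by \eqref{eq_pullback}. Differentiating \eqref{eq_cocycle} gives $J\tilde\eta(\hat\rho)=\mu^\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_Stein}]
Let $\rho\geq0$ be the given potential. We pass to the Hamiltonian structure with potential $e^\rho$. It has the same zero level $\M$, which contains the minimum points of $\rho$. Since $\de\dc e^\rho\geq\de\rho\wedge\dc\rho$, the function $\rho$ is Lipschitz for the new metric. So a Cauchy sequence stays in $G\cdot L$ for a compact set $L$. The closed balls of some fixed radius around the points of $G\cdot L$ are compact. Hence the metric is complete and $(*)$ holds.

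Now $\psi(y,\xi)$ is the difference of the values of $e^\rho$ at $\fl{i\xi}y$ and at $y$. So $\phi$ is finite, and minimizing sequences are relatively compact modulo $G$. Lemma~\ref{lem_accumulation} gives $\Xss=X$. By (C) the space $\M/G$ has a continuous strictly plurisubharmonic exhaustion, so it is Stein \cite{Nar62}. Its holomorphic functions separate points, and Theorem~\ref{thm_quotient} identifies it with $X/\!/G$.
\end{proof}

\section{Size of the unstable set}\label{sect_dense}

By Lemma~\ref{lem_accumulation} there are two ways for a point to lie outside $\Xss$: either $\phi=-\infty$, or its minimizing sequences leave every compact subset of $X/G$. We show that both happen only on a pluripolar set.

\subsection{Approximation of the minimum}

\begin{lemma}\label{lem_approx}
Assume that $G$ is abelian or that $\cone=0$. Let $D$ be a ball which is relatively compact in a chart, let $\de\dc\rho_0=\omega$ near $\bar D$, and put $\Phi=\rho_0+\phi$. Then there are smooth plurisubharmonic functions $\Phi_k$ on $D$ and maps $z_k:D\to X/G$ with the following properties.
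\begin{enumerate}
\item The $\Phi_k$ are uniformly bounded above, $\Phi_k\geq\Phi$, and $\Phi_k\to\Phi$ pointwise.
\item For each $y\in D$ the sequence $z_k(y)$ is minimizing.
\item The distance $u_k$ of $z_k$ from a fixed $G$-orbit is locally Lipschitz, and $\de u_k\wedge\dc u_k\leq\de\dc\Phi_k$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct functions $F_k\geq\Psi$ satisfying the hypotheses of Lemma~\ref{lem_minimum}. They will be such that $F_k(\cdot,0)$ is uniformly bounded and such that, for fixed $y$ and $\xi\in\Omega_y$, the value $F_k(y,\xi)$ is defined for large $k$ and tends to $\Psi(y,\xi)$. Lemma~\ref{lem_minimum} then provides $\Phi_k$ and $z_k$ with (1) and (3). Property (2) follows since a minimum point $\xi_k$ satisfies $\Phi(y)\leq\Psi(y,\xi_k)\leq\Phi_k(y)$.

If $G$ is abelian, take $F_k=\Psi+|\xi|^2/k$. Here $P=\g^\C$, the set $\Omega_y$ is convex by Lemma~\ref{lem_commuting}, and $F_k(y,\cdot)$ is strictly convex by Lemma~\ref{lem_Psi}. It has a minimum by \eqref{eq_lower} and Lemma~\ref{lem_attained}.

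Now let $\cone=0$. First observe that $\tilde\zeta\neq0$ for every non-zero $\zeta=\xi+i\eta$ in $\g^\C$. Indeed, $\tilde\xi=-J\tilde\eta$ implies $[\xi,\eta]=0$, and then $\Vert\tilde\eta\Vert^2=-\tilde\xi(\mu^\eta)=0$ by \eqref{eq_mu}. So $\tilde\zeta$ vanishes on no open set. By Lemma~\ref{lem_sign} no non-zero $\beta$ is descending on an open set.

Let $k$ be large. By compactness of $\bar D$ and of the unit spheres in $\g$ and $\g^\C$, there are vectors $v_1,\dots,v_m$ of length less than $1/k$ in the chart such that for every $y\in\bar D$
\begin{itemize}
\item[(a)] no non-zero $\beta\in\g$ is descending at all the points $y+v_j$,
\item[(b)] no non-zero $\zeta\in\g^\C$ has a field $\tilde\zeta$ vanishing at all the points $y+v_j$.
\end{itemize}
Put $v_0=0$ and
$$F_k(y,\xi)=\Psi(y,\xi)+\frac1{km}\sum_{j=1}^m e^{\Psi(y+v_j,\xi)},\qquad\xi\in\bigcap_{j=0}^m\Omega_{y+v_j}.$$
The required bound and convergence hold because the $v_j$ tend to zero as $k\to\infty$. By Lemma~\ref{lem_Psi} the function $F_k-\Psi$ is plurisubharmonic. The map $g\,\fl{i\xi}$ transforms the fields $\tilde\zeta$ by $\Ad(g\exp i\xi)$, so (b) also holds for the points $g\,\fl{i\xi}(y+v_j)$. Hence $F_k$ is strictly plurisubharmonic in the directions of $P$.

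Fix $y\in D$. If $|\xi_n|\to\infty$ and $\xi_n/|\xi_n|$ converges, then by (a) and Lemma~\ref{lem_growth} one term of the sum grows exponentially in $|\xi_n|$. By \eqref{eq_lower} the term $\Psi(y,\xi_n)$ decreases at most linearly. So the sublevel sets of $F_k(y,\cdot)$ are bounded, and all $\psi(y+v_j,\cdot)$ are bounded on them. By Lemma~\ref{lem_attained} there is a minimum.

Finally let $\xi$ be a critical point of $F_k(y,\cdot)$ and $\xi'$ any point of its domain. Put $p_j=\fl{i\xi}\big(y+v_j,\rho_0(y+v_j)\big)$. Proposition~\ref{prop_composition} gives $g$ and $\eta$, the same for all $j$, with $\fl{i\xi'}\fl{-i\xi}p_j=g\,\fl{i\eta}p_j$. The $\R$-components $r_j(t)$ of $\fl{it\eta}p_j$ are convex, and so is
$$\lambda(t)=r_0(t)+\frac1{km}\sum_{j=1}^me^{r_j(t)},\qquad0\leq t\leq1 .$$
We have $\lambda(0)=F_k(y,\xi)$, $\lambda(1)=F_k(y,\xi')$ and $\lambda'(0)=J\eta_P(F_k)=0$. Moreover $\lambda''(0)>0$ unless $\eta=0$. Thus $\xi$ is an absolute minimum. If $\xi'$ is one as well, then $\eta=0$ and $\fl{i\xi'}y\in G\cdot\fl{i\xi}y$.
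\end{proof}

\subsection{A capacity estimate}

Property (3) is the inequality defining the complex Sobolev space of Dinh and Sibony. The next lemma is a form of Vigny's capacity estimates for that space \cite{Vig07}. We include the short proof.

\begin{lemma}\label{lem_capacity}
On a ball $D\subset\C^n$ let $u_k$ be locally Lipschitz functions, bounded in $L^2_{loc}$, and let $\Phi_k$ be smooth plurisubharmonic functions, bounded in $L^1_{loc}$. If $\de u_k\wedge\dc u_k\leq\de\dc\Phi_k$ almost everywhere, then $\{y\mid u_k(y)\to\infty\}$ is pluripolar.
\end{lemma}
\begin{proof}
Let $\omega_0$ be the Euclidean form and let $D_1\Subset D_2\Subset D$ be balls. Let $u,\Phi,v$ be smooth on $D_2$, with $\de u\wedge\dc u\leq\de\dc\Phi$ and with $v$ plurisubharmonic, $0\leq v\leq1$. We show by induction on $j\leq n$ that
\begin{equation}\label{eq_capacity}
\int_{D_1}u^2(\de\dc v)^j\wedge\omega_0^{n-j}\leq C\big(\Vert u\Vert^2_{L^2(D_2)}+\Vert\Phi\Vert_{L^1(D_2)}\big),
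\end{equation}
where $C$ depends only on the balls. The case $j=0$ is clear. Let $T=(\de\dc v)^j\wedge\omega_0^{n-j-1}$ and $w=\chi u$, where $\chi$ has compact support in $D_2$ and equals $1$ on $D_1$. Integration by parts gives
$$\int w^2\,\de\dc e^v\wedge T=-2\int we^v\,\de w\wedge\dc v\wedge T\leq\int e^v(w^2\,\de v\wedge\dc v+\de w\wedge\dc w)\wedge T .$$
Since $\de\dc e^v=e^v(\de\dc v+\de v\wedge\dc v)$, we obtain
$$\int w^2\,\de\dc v\wedge T\leq e\int\de w\wedge\dc w\wedge T\leq2e\int\big(\Phi\,\de\dc(\chi^2)+u^2\,\de\chi\wedge\dc\chi\big)\wedge T .$$
By the Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{Dem}, the mass of $\Phi T$ on the support of $\chi$ is at most $C\Vert\Phi\Vert_{L^1(D_2)}$. The second term is controlled by the induction hypothesis. This proves \eqref{eq_capacity}.

Convolution preserves the inequality $\de u\wedge\dc u\leq\de\dc\Phi$, by convexity, and $(\de\dc v)^n$ is continuous under decreasing limits of bounded functions \cite{BT82}. So $\int_{D_1}u_k^2(\de\dc v)^n$ is bounded in $k$ for every bounded plurisubharmonic $v$ on $D$. By Fatou's lemma the Borel set $\{u_k\to\infty\}$ is a null set for all these measures. Such a set has capacity zero and is pluripolar \cite{BT82}.
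\end{proof}

\subsection{Density of the semistable set}

\begin{proof}[Proof of Theorem~\ref{thm_dense}]
A closed pluripolar subset of a connected manifold has dense and connected complement. So only the first assertion needs a proof. Semistability for $G^0$ implies semistability for $G$, and we may assume that $G$ is connected.

Suppose first that $G$ is abelian or $\cone=0$. Apply Lemma~\ref{lem_approx} to a ball $D$ which meets $\Xss$. By Fatou's lemma the upper semicontinuous function $\Phi$ inherits the sub-mean value inequality from the $\Phi_k$. By \eqref{eq_convergence} it is finite on $D\cap\Xss$. So $\Phi$ is plurisubharmonic and locally integrable, and the $\Phi_k$ are bounded in $L^1_{loc}$. Hence the masses of $\de\dc\Phi_k$ are locally bounded, and the differentials $\de u_k$ are bounded in $L^2_{loc}$.

Again by \eqref{eq_convergence}, the $u_k$ converge pointwise on the open set $D\cap\Xss$. So they are uniformly bounded on a set of positive measure. By the Poincar\'e inequality they are bounded in $L^2_{loc}$. Completeness and Lemma~\ref{lem_accumulation} give
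$$D\setminus\Xss\subset\{\Phi=-\infty\}\cup\{u_k\to\infty\},$$
and this set is pluripolar by Lemma~\ref{lem_capacity}. In particular $D\subset\overline{\Xss}$. So $\overline{\Xss}$ is open and equal to $X$, and the argument applies to every ball.

For the remaining case $\cone\neq0$ we use induction on $\dim X$. Let $\beta\in\cone$ be the central element from Lemma~\ref{lem_cone}, and let $T$ be the closure of the subgroup it generates. This is a central torus. Let $Y\supset\M$ be the zero level of the momentum map of $T$. The function $\mu^\beta$ is maximal on $Y$, so $Y$ lies in the fixed point set $X^T$. The momentum map of $T$ is locally constant on $X^T$. Hence $Y$ is a union of components of $X^T$, and thus a closed $G$-stable complex submanifold of smaller dimension.

By the abelian case, the set $X_T$ of $T$-semistable points is connected and has pluripolar complement. Theorem~\ref{thm_quotient} gives a holomorphic retraction $\Pi_T:X_T\to Y/T=Y$. So $Y$ is connected, and it is complete. The components of $\mu$ belonging to the kernel of the $G$-action on $Y$ are constant on $Y$ and hence zero. Thus $(*)$ holds for the effective action on $Y$, and $Y\setminus Y^{ss}$ is pluripolar by induction.

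The retraction $\Pi_T$ is a submersion outside a nowhere dense analytic set, so $\Pi_T^{-1}(Y\setminus Y^{ss})$ is pluripolar. If on the other hand $\Pi_T(y)\in Y^{ss}$, then $\overline{B(y)}$ meets the open set $\Xss$, and therefore $y\in\Xss$.
\end{proof}

\section{Complexification of the action}\label{sect_complexification}

In this section $G$ is connected and $G\to G^\C$ is injective. By construction \cite{Hoc65}, $G^\C$ is the quotient of $H$ by the smallest closed complex normal subgroup containing the image $\Gamma$ of $\ker(\tilde G\to G)$. This subgroup is stable under conjugation, so injectivity forces it to be discrete. Hence $G^\C=H/\Gamma$ and $G=H_\R/\Gamma$.

\subsection{The graph of the local action}

We set
$$R=\{(g\exp(i\xi),\,y,\,g\,\fl{i\xi}y)\mid g\in G,\ y\in X,\ \xi\in\Omega_y\}\subset G^\C\times X\times X .$$
If $(a,y,z)$ and $(b,z,w)$ lie in $R$, then so do $(a^{-1},z,y)$ and, by Proposition~\ref{prop_composition}, $(ba,y,w)$.

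\begin{lemma}\label{lem_graph}
For each $y$ the map $G\times\Omega_y\to G^\C$, $(g,\xi)\mapsto g\exp(i\xi)$, is injective. The set $R$ is closed, and it is the graph of a holomorphic map defined on an open neighborhood of $G\times X$ in $G^\C\times X$.
\end{lemma}
\begin{proof}
Let $g\exp(i\xi)=g'\exp(i\xi')$ with $\xi,\xi'\in\Omega_y$, and put $\eta=\xi'-\xi$. By Lemma~\ref{lem_commuting} the vectors commute, $\exp(2i\eta)=1$ in $H$, and $\eta$ lies in some $\Omega_z\subset\g'$. So $\eta=0$, which proves injectivity. As $\kappa$ is locally biholomorphic and $q$ is holomorphic, $R$ is the graph of a holomorphic map on an open set.

Let $(a_n,y_n,z_n)\in R$ converge to $(a,y,z)$. For large $n$ we can apply $aa_n^{-1}$ to $z_n$, and the resulting points still converge to $z$. So we may assume $a_n=a$. Write $a=g_n\exp(i\xi_n)$ with $\xi_n\in\Omega_{y_n}$. By Lemma~\ref{lem_commuting} the $\xi_n$ commute with each other, and $\eta_n=\xi_n-\xi_1$ satisfies $\exp(2i\eta_n)=1$.

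Choose $\delta>0$ with $-\delta\xi_1\in\Omega_{y_n}$ for all $n$. The segment from $-\delta\xi_1$ to $\xi_n$ lies in $\Omega_{y_n}$ and contains $\frac{\delta}{1+\delta}\eta_n$. Since $\Omega_{y_n}$ is star-shaped and contained in $\g'$, the real eigenvalues of $\ad\eta_n$ have modulus less than $\pi(1+\delta)/\delta$. These operators are simultaneously diagonalizable with eigenvalues in $\pi\Z$, so only finitely many of them occur. If $\ad\eta_n=\ad\eta_m$, then $\eta_n=\eta_m$ by Lemma~\ref{lem_commuting}\,(3).

Hence we may assume that $\xi_n=\xi$ and $g_n=g$ are constant. Then $\fl{i\xi}y_n=g^{-1}z_n$ converges, so $\xi\in\Omega_y$ by Lemma~\ref{lem_limit}, and $(a,y,z)\in R$.
\end{proof}

\subsection{Globalization and slices}

\begin{proof}[Proof of Theorem~\ref{thm_complexification}]
(1) As in \cite{Pal57}, let $X^\C$ be the quotient of $G^\C\times X$ by the equivalence relation
$$(a,y)\sim(b,z)\quad\Longleftrightarrow\quad(b^{-1}a,y,z)\in R .$$
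By Lemma~\ref{lem_graph} the quotient map is open and the relation is closed, so $X^\C$ is Hausdorff. The maps $y\mapsto[b,y]$ are open embeddings of $X$ with holomorphic transition maps. The action $a\cdot[b,y]=[ab,y]$ is holomorphic, since near $\{1\}\times X$ it is the map of Lemma~\ref{lem_graph}. We identify $y$ with $[1,y]$. Then $a\cdot y=z\in X$ means $(a,y,z)\in R$, which gives the asserted bijection.

(2) We use the notation of Lemma~\ref{lem_potential}. If $g\,\fl{i\xi}x=x$, then $\fl{i\xi}x\in\M$, and \eqref{eq_mu} gives $\xi\in\mathfrak k$. So $K^\C=K\exp(i\mathfrak k)$ is embedded in $G^\C$ as the isotropy group of $x$. For a ball $S\subset V$ the set $S^\C=K^\C\cdot S$ is Stein, and $K$-equivariant holomorphic maps from $S$ to holomorphic $K^\C$-manifolds extend equivariantly to $S^\C$ \cite{Hei91}. We obtain an equivariant locally biholomorphic map
$$\tau:G^\C\times^{K^\C}S^\C\to X^\C .$$
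Over $U\cong G\times^K\Sigma$ it has the continuous section $\theta(g\,\fl{i\xi}s)=[g\exp(i\xi),s]$. This section commutes with $G$ and with the flows, as long as these stay in $U$.

Let $S_0\subset S\cap U_c$ be a smaller ball, and let $a\cdot s=s'$ with $s,s'\in S_0$. By (1) we have $a=g\exp(i\xi)$ with $\xi\in\Omega_s$. By \eqref{eq_convex} the flow line from $s$ to $\fl{i\xi}s$ stays in $U$. Hence $[1,s']=\theta(s')=a\cdot\theta(s)=[a,s]$. So $\tau$ is an open embedding of $W=G^\C\times^{K^\C}S_0^\C$. Universal complexifications are Stein \cite{Hei93}, and so are quotients of Stein manifolds by reductive groups \cite{Hei91}. Thus $W$ is Stein.

Since $G^\C\cdot y\cap X=B(y)$, the map $\Pi$ extends invariantly and holomorphically to $G^\C\cdot\Xss\supset W$. Let $Q\subset(W\cap\M)/G$ be a Stein neighborhood of $\Pi(x)$. Every $G^\C$-orbit over $Q$ has a point of $W$ in its closure and therefore lies in $W$. So the preimage of $Q$ is its preimage under a holomorphic map on the Stein manifold $W$, and it is Stein.
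\end{proof}

\begin{remark}
Theorem~\ref{thm_polar} and Theorem~\ref{thm_complexification}\,(1) use $\M\neq\emptyset$ only through the form $\ell$ of Lemma~\ref{lem_cone}. Such a form always exists if $G$ is compact or abelian, or if $\cone=0$. In these cases the two results hold for empty $\M$ as well.
\end{remark}

\section{Examples without polar decomposition}\label{sect_examples}

We close by showing that neither completeness nor the existence of a zero can be removed from $(*)$.

\subsection{Case of an incomplete metric}

Let $A\subset\R^2$ be an open annulus which contains the origin. Let $X$ be the connected double cover of the tube $\R^2+iA$, with the flat metric, the translation action of $G=\R^2$ and $\mu=\operatorname{Im}z$. Then $X$ is a single complexified orbit, while $\M/G$ consists of two points. So the quotient map does not exist and the reduction is disconnected. By \eqref{eq_mu} no flow line joins the two orbits in $\M$. A loop around the hole of $A$ is a closed curve in $G^\C=\C^2$ which is followed by a non-closed curve in $X$. Hence there is no complexification either.

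\subsection{Case of an empty zero level}

Let $G=PSU(1,1)$ act diagonally on the tridisk $\Delta^3$ with its Poincar\'e metric. The set $X_0$ of triples of distinct points is connected and open in a free orbit of $G^\C=PSL_2(\C)$. So it is one complexified orbit.

Let $a(w)=1/(4w)$ and choose $y\in X_0$ with $|y_j|>1/4$ for all $j$. Then $a\cdot y\in X_0$. If $a=g\exp(i\xi)$, then $\exp(-i\xi)\Delta=a^{-1}\Delta$ is the disk $\{|w|>1/4\}$ in the Riemann sphere. But for elliptic or parabolic $\xi$ the disks $\Delta$ and $\exp(-i\xi)\Delta$ are nested, and for hyperbolic $\xi$ their boundaries meet. So the polar decomposition fails on the complete manifold $\Delta^3$.

The domain of holomorphy $X_0$ has a complete invariant K\"ahler metric of its own \cite{MY83}. Since $H_1(X_0,\Z)=\Z^3$ and $\pi_1(G)=\Z$, the manifold $X_0/G$ has a connected double cover. Its pull-back $X\to X_0$ is a connected complete K\"ahler manifold with a proper Hamiltonian $G$-action. Some loop in $X_0\subset G^\C\cdot y$ lifts to a non-closed curve in $X$. As in the first example, $X$ is not an equivariant open subset of any holomorphic $G^\C$-manifold.

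\end{document}
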